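\documentclass[a4paper,USenglish]{article}

\usepackage[T1]{fontenc}
\usepackage{xspace}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{thm-restate}
\usepackage{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\alg}{\textsc{Alg}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\lineagg}{\textsc{LineAgg}\xspace}
\newcommand{\look}{\textsc{LookaheadScaling}\xspace}

\title{Multi-Level Aggregation on the Line via Lookahead Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study online multi-level aggregation on a path.
Requests arrive over time at points of a half-line and incur waiting costs until they are served.
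A service of length~$y$ costs~$y$ and serves all pending requests within distance~$y$ of the origin.
For linear waiting costs, the best deterministic competitive ratio is known to be at most~$5$ [Bienkowski et al., WADS, 2013] and at least~$4$ [Bienkowski et al., Theor.\ Comput.\ Sci., 2021].
We close this gap with a $4$-competitive algorithm, which works for arbitrary continuous waiting cost functions.
The algorithm chooses the length of each service from a forecast, so that the budget for the next larger service is complete by the time it is needed.
We also show that such a forecast is indispensable: if future waiting costs are hidden from the algorithm, the optimal ratio is exactly~$5$.
\end{abstract}

\section{Introduction}

Many systems save cost by postponing work and then doing it in batches.
The nodes of a network bundle acknowledgments on their way to a sender, and a supplier combines the orders along a delivery route into one trip.
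A long trip can serve many requests at once, but each request that is held back for such a trip causes delay.

We study this trade-off in the \emph{multi-level aggregation} model~\cite{BBB20}, for networks that form a path.
An instance of \textsc{Line Aggregation} (\lineagg) is a finite set~$R$ of requests.
A request~$r$ has an arrival time $a_r\geq0$, a position $x_r>0$, and a waiting cost function $w_r\colon\R_{\geq0}\to\R_{\geq0}$ that is continuous, non-decreasing, unbounded, and zero on $[0,a_r]$.
Waiting costs are \emph{linear} if $w_r(t)=t-a_r$ for all~$r$ and all $t\geq a_r$.
A \emph{service} $(t,y)$ has a time~$t$ and a length $y>0$.
A solution is a finite set of services.
Request~$r$ is \emph{served} by the first service $(t,y)$ with $t\geq a_r$ and $y\geq x_r$, and it is \emph{pending} from its arrival until then.
Every request has to be served.
If $t_r$ denotes the time at which~$r$ is served, the cost of the solution is
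\[
	\sum_{\text{services }(t,y)} y\;+\;\sum_{r\in R}w_r(t_r).
\]
We write $\opt$ for the optimum cost.
Aggregation on a weighted path is the special case in which the positions are the distances of the nodes from the root.

An online algorithm learns of request~$r$ at time~$a_r$, before it decides on a service at that time.
In the standard, \emph{clairvoyant} model it also learns the function~$w_r$.
In the \emph{non-clairvoyant} model, it knows at time~$t$ only the values of~$w_r$ on $[0,t]$.
An algorithm is \emph{$\rho$-competitive} if its cost satisfies $\alg\leq\rho\cdot\opt+\kappa$ on all instances, for some constant~$\kappa$.
The \emph{competitive ratio} of a model is the infimum of all~$\rho$ for which it admits a $\rho$-competitive algorithm.
All algorithms in this paper are deterministic.

Two kinds of instances pull an algorithm in opposite directions.
In the first, all requests are at position~$1$, and a more urgent request arrives after every service.
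An algorithm that serves too eagerly pays for many services that the optimum combines into one, so it has to accept waiting costs proportional to its service costs.
In the second, requests at the positions $1,\dots,N$ arrive together and become urgent from left to right, until the adversary starts over.
The optimum uses one service of the right length, whereas the algorithm has to guess this length.
Its services alone then cost almost four times the optimum, so a $4$-competitive algorithm can afford essentially no waiting.

Bienkowski et al.~\cite{BBC13} gave a $5$-competitive algorithm for linear waiting costs, which always pays a quarter of its service costs for waiting.
The best lower bound is~$4$~\cite{BBB21}.
To our knowledge, neither bound has been improved.

\vspace*{.2cm}
\textbf{Our results.}
We first derive a lower bound on $\opt$ that treats the dyadic scales of the line separately.
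We then design the algorithm \look, which pays for its services from accounts that are filled as this lower bound grows.

\begin{restatable}{theorem}{thmUpper}\label{thm:upper}
	The clairvoyant algorithm \look has cost at most $4\cdot\opt$ on every instance of \lineagg.
\end{restatable}

This matches the known lower bound, for which we include a short proof.

\begin{restatable}{theorem}{thmExact}\label{thm:exact}
	The competitive ratio of clairvoyant \lineagg is exactly~$4$, both for linear and for arbitrary waiting costs.
\end{restatable}

The algorithm looks at future waiting costs for one purpose only, namely to choose the length of a service within a factor of two.
Without this information, the old bound cannot be improved.

\begin{restatable}{theorem}{thmNC}\label{thm:nc}
	The competitive ratio of non-clairvoyant \lineagg is exactly~$5$.
\end{restatable}

The new part of Theorem~\ref{thm:nc} is the lower bound.
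The upper bound is essentially that of~\cite{BBC13}.
We do not determine the randomized competitive ratio in either model.

Our approach resembles the treatment of incremental maximization by Disser, Klimm, Schewior, and Weckbecker~\cite{DKSW23}.
Their algorithm \textsc{GreedyScaling} does not scale by a fixed factor.
It computes the point at which its current solution ceases to be competitive, and picks the next size so that the next solution takes over exactly there.
\look chooses the lengths of services in a similar way.
For lower bounds, Disser et al.\ pass to instances with one block for every size, on which an algorithm is just a sequence of sizes, and obtain a recurrence whose characteristic roots are complex below the claimed ratio.
Our lower bounds also use such a recurrence.
The difficulty that is specific to aggregation is that new requests keep arriving and can make a forecast obsolete.
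We resolve it by splitting the contribution of each request to the lower bound into two parts, and by forecasting only quantities that later arrivals cannot affect before the next service of at least the same scale.

\vspace*{.2cm}
\textbf{Related work.}
The first constant ratio for paths, namely~$8$, is due to Brito, Koutsoupias, and Vaya~\cite{BKV12}.
Bienkowski et al.~\cite{BBC13} improved it to~$5$, proved a lower bound of about $3.618$, and solved the offline problem in polynomial time.
The lower bound was raised to~$4$ in~\cite{BBB21}.
That paper also shows that the ratio is exactly~$4$ if requests have deadlines instead of waiting costs.
For deadlines, Lu~\cite{Lu26} recently showed that the optimal randomized ratio is~$e$.

The closest precursor of our algorithm is the $4$-competitive doubling algorithm of~\cite{BBB21} for the \emph{single-phase} problem, in which all requests arrive at time~$0$ and the instance expires at an unknown time.
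Whenever the optimum has doubled, it performs the service that is optimal for the time of the next doubling, so that one budget covers both service and waiting.
Our forecast extends this idea to arbitrary arrival times.
Simulating the future growth of a dual solution in order to serve requests early goes back to Buchbinder et al.~\cite{BKL13}.
The recurrence in our lower bounds is that of online bidding, see Chrobak et al.~\cite{CKNY08}.

With a single position, \lineagg is the TCP acknowledgment problem, which has ratio~$2$~\cite{DGS01}.
On trees of depth two, multi-level aggregation is the joint replenishment problem, for which a ratio of~$3$~\cite{BKL13} and a lower bound of $2.754$~\cite{BBC14} were shown.
For trees of depth~$D$, the upper bound was improved from $O(D^42^D)$~\cite{BBB20} to $O(D^2)$~\cite{AT19} and recently to~$2D$~\cite{ACK26}.
These bounds do not yield a constant for paths.
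Le, Umboh, and Xie~\cite{LUX23} study the non-clairvoyant model on trees, where no constant ratio is possible.

\section{Separability of Line Aggregation}\label{sec:separability}

We bound $\opt$ from below by charging a part of its waiting cost function to each request.
The \emph{class} of request~$r$ is the integer~$c$ with $2^c<x_r\leq2^{c+1}$.

\begin{definition}\label{def:scheme}
	A \emph{charging scheme} assigns to each request~$r$ two continuous non-decreasing functions of time, its \emph{primary} and its \emph{secondary charge}, that are zero on $[0,a_r]$ and whose sum~$z_r$ satisfies $z_r\leq w_r$.
	If~$r$ has class~$c$, its primary charge has \emph{rank}~$c$ and its secondary charge has \emph{rank}~$c+1$.
	The scheme is \emph{separable} if the following holds for all $t\geq0$ and $\ell\in\Z$.
	\begin{enumerate}
		\item[(S1)] After time~$t$, the requests with $a_r\leq t$ collect a total of at most~$2^\ell$ in charge of rank at most~$\ell$.
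		\item[(S2)] For every $y\in(2^\ell,2^{\ell+1}]$, the requests of class~$\ell$ with $a_r\leq t$ and $x_r\leq y$ collect a total of at most $y-2^\ell$ in secondary charge after time~$t$.
	\end{enumerate}
\end{definition}

Condition (S1) accounts for the length of a service rounded down to a power of two, and (S2) accounts for the remainder.
We write $z_r(\infty):=\lim_{t\to\infty}z_r(t)$.

\begin{proposition}\label{prop:dual}
	Every separable charging scheme satisfies $\sum_{r\in R}z_r(\infty)\leq\opt$.
\end{proposition}

\begin{proof}
	Fix any solution and one of its services $(t,y)$, and let $2^\ell<y\leq2^{\ell+1}$.
	The requests served by $(t,y)$ have $a_r\leq t$, $x_r\leq y$, and class at most~$\ell$.
	All of their charge has rank at most~$\ell$, except for the secondary charge of those in class~$\ell$.
	By (S1) and (S2), they collect at most $2^\ell+(y-2^\ell)=y$ after time~$t$.
	Up to time~$t$, each of them has collected $z_r(t)\leq w_r(t)$, which is its waiting cost in the solution.
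	Summing over all services proves the claim.
\end{proof}

\section{Clairvoyant Aggregation}\label{sec:clairvoyant}

\subsection{Optimal Online Algorithm}\label{sec:algorithm}

The algorithm \look builds a charging scheme online and earns~$4$ for each unit of charge.
Requests may continue to collect charge after they have been served.
Such charge is worth the full~$4$, whereas the charge of a pending request is worth only~$3$, because the algorithm also pays for the waiting.

The idea is as follows.
For $m=2^\ell$, a service of level~$\ell$ has a budget of~$2m$.
The next level needs a budget of~$4m$, but (S1) guarantees room for only~$m$ further units of charge from the requests that are already present.
These units are worth at least~$3m$.
The missing amount~$m$ can come from two sources: the unspent part of the current budget, and the charge of requests that have been served early.
A forecast finds a length for which the two sources together suffice.
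We now give the formal description.

\paragraph{Levels and epochs.}
Every service of the algorithm has a \emph{level} $\ell\in\Z$ and a length in $[2^\ell,2^{\ell+1}]$.
The services of level at least~$\ell$ divide time into \emph{$\ell$-epochs}.
Consider a request of class~$c$ and the services at or after its arrival.
The request is \emph{young} until the first of these services that has level at least~$c$, and it is \emph{retired} from the first one that has level at least $c+1$.
In between, it is \emph{old}.
Young requests are pending and retired requests have been served.
An old request may or may not have been served.

\paragraph{Charges.}
A young request collects primary charge at the rate at which~$w_r$ grows.
A retired request collects nothing.
For $\ell\in\Z$ and $y\in[2^\ell,2^{\ell+1}]$, let $G_\ell(y)$ be the secondary charge that the requests of class~$\ell$ with $x_r\leq y$ have collected during the current $(\ell+1)$-epoch.
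We maintain
\begin{equation}\label{eq:G}
	G_\ell(y)\leq y-2^\ell\qquad\text{for all }y\in[2^\ell,2^{\ell+1}].
\end{equation}
Call~$y$ \emph{tight} if~\eqref{eq:G} holds with equality, and let~$\theta_\ell$ be the largest tight point.
An old request of class~$\ell$ collects secondary charge at the rate at which~$w_r$ grows if $x_r>\theta_\ell$, and it collects nothing otherwise.

This rule preserves~\eqref{eq:G}, because $G_\ell(y)$ is continuous in time within an $(\ell+1)$-epoch and does not grow while $y\leq\theta_\ell$.
The point~$2^\ell$ is always tight, and every other tight point is the position of a request.
Within an $(\ell+1)$-epoch, tight points remain tight.
Hence~$\theta_\ell$ is well-defined, does not decrease, and changes only finitely often during the epoch.
Note that the charges depend on the times and levels of the services, but not on their lengths.

\paragraph{Accounts.}
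There is an account~$A_j$ for every $j\in\Z$, which is initially zero.
For each unit of charge of rank~$j$, the account~$A_j$ receives~$3$ if the request that collects it is pending, and~$4$ if this request has been served.
Let $B_\ell:=\sum_{j\leq\ell}A_j$.

\paragraph{Services.}
As soon as $B_\ell=2^{\ell+1}$ for some~$\ell$, the algorithm takes the largest such~$\ell$ and performs a service of level~$\ell$.
Let~$s$ be the current time and $m:=2^\ell$.
\begin{enumerate}
	\item Update which requests are young, old, and retired.
	\item \emph{Forecast.}
	Compute how the charges of rank $\ell+1$ evolve if no further request arrives and no further service is performed.
	For $\tau\geq s$, let $Q(\tau)$ be the total charge of rank $\ell+1$ that is collected, in this forecast, from the start of the current $(\ell+1)$-epoch until time~$\tau$.
	The \emph{horizon}~$h$ is the first time with $Q(h)=m$, and $h:=\infty$ if there is none.
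	Let~$y$ be the value of~$\theta_\ell$ at time~$h$ in the forecast, or its final value if $h=\infty$.
	\item Perform the service $(s,y)$.
	\item Set $A_j:=0$ for all $j\leq\ell$, and add $2m-y$ to $A_{\ell+1}$.
\end{enumerate}

We first check that this process is well-defined.

\begin{observation}\label{obs:basic}
	At all times, $A_j\geq0$ and $B_j\leq2^{j+1}$ for all $j\in\Z$.
	Every forecast starts with $Q(s)<m$.
	The algorithm performs at most $2|R|$ services.
\end{observation}

\begin{proof}
	The accounts are non-negative because $y\leq2m$.
	Between services they change continuously.
	A service of level~$\ell$ sets~$B_j$ to zero for $j\leq\ell$.
	For $j>\ell$, we have $B_j<2^{j+1}$ by the choice of~$\ell$, and the service decreases~$B_j$ by~$y$.
	Thus $B_j\leq2^{j+1}$ always holds, and the inequality is strict for all~$j$ immediately after a service.

	Just before a service of level~$\ell$, we have $A_{\ell+1}=B_{\ell+1}-B_\ell<4m-2m$.
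	Nothing has been taken from $A_{\ell+1}$ during the current $(\ell+1)$-epoch, so $3Q(s)\leq A_{\ell+1}<2m$.

	Finally, a service of level~$\ell$ requires that~$B_\ell$ has grown since the previous service, or since time~$0$ if there is none.
	Hence some request has collected charge of rank at most~$\ell$ in the meantime.
	This request is young and of class at most~$\ell$, or old and of class at most $\ell-1$.
	In both cases the service changes its status, which happens at most twice per request.
\end{proof}

The next lemma is the core of the analysis.
It says that the algorithm acts again before a forecast runs out.

\begin{lemma}\label{lem:forecast}
	Consider a service $(s,y)$ of level~$\ell$ with horizon~$h$, and let $m=2^\ell$.
	Let~$s^+$ be the time of the next service of level at least~$\ell$, with $s^+=\infty$ if there is none.
	Then $s^+\leq h$, and the following statements hold.
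	\begin{enumerate}
		\item[(i)] Throughout $[s,s^+)$, we have $\theta_\ell\leq y$.
		\item[(ii)] From the start of the $(\ell+1)$-epoch containing~$s$ until time~$s^+$, the requests with $a_r\leq s$ collect at most~$m$ in charge of rank $\ell+1$.
		\item[(iii)] Between~$s$ and~$s^+$, the pending requests of class~$\ell$ collect at most $2m-y$ in secondary charge.
	\end{enumerate}
\end{lemma}

\begin{proof}
	We fix~$\ell$ and use induction over the services of level~$\ell$ in chronological order.

	\emph{Claim 1:} Between~$s$ and~$s^+$, the function~$G_\ell$ and the charges of rank $\ell+1$ of the requests with $a_r\leq s$ evolve exactly as in the forecast.

	\emph{Proof of Claim 1:}
	Charge of rank $\ell+1$ is collected only by young requests of class $\ell+1$ and by old requests of class~$\ell$.
	Services of level less than~$\ell$ do not change the status of these requests.
	The charge of a young request depends only on its own waiting cost function.
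	A request of class~$\ell$ that arrives after~$s$ stays young until~$s^+$, so it does not contribute to~$G_\ell$ and has no influence on~$\theta_\ell$.
	This proves Claim~1.

	\emph{Claim 2:} Statements (i)--(iii) hold with $\min\{s^+,h\}$ in place of~$s^+$.

	\emph{Proof of Claim 2:}
	In the forecast, $\theta_\ell$ and~$Q$ are non-decreasing, and they are bounded by~$y$ and~$m$ up to time~$h$.
	With Claim~1, this gives (i) and (ii).
	For (iii), consider the forecast at time~$h$, or at any sufficiently late time if $h=\infty$.
	Then~$y$ is tight, and the charge counted by $G_\ell(2m)$ is a part of the charge counted by~$Q$.
	Therefore,
	\[
		G_\ell(2m)-G_\ell(y)\leq m-(y-m)=2m-y.
	\]
	The left-hand side is the secondary charge collected in the current $(\ell+1)$-epoch by the requests of class~$\ell$ with $x_r>y$.
	Between~$s$ and~$s^+$, every old request of class~$\ell$ has $a_r\leq s$, so it can be pending only if $x_r>y$.
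	This proves Claim~2.

	It remains to show $s^+\leq h$.
	Suppose that $h<s^+$.
	Let $(s_1,y_1),\dots,(s_k,y_k)=(s,y)$ be the services of level~$\ell$ in the current $(\ell+1)$-epoch up to time~$s$.
	By Claim~1, at time~$h$ at least $Q(h)=m$ units of charge of rank $\ell+1$ have been collected in this epoch, and $G_\ell(y)=y-m$.

	Write $G_\ell(y)=V+P$, where~$V$ was collected by requests that had already been served, and~$P$ was collected by pending requests.
	No request of class~$\ell$ is old between the start of the epoch and~$s_1$.
	After~$s_k$, no old request of class~$\ell$ with $x_r\leq y$ is pending.
	Hence~$P$ was collected between~$s_1$ and~$s_k$.
	By the induction hypothesis, (iii) applies to the first $k-1$ services and yields
	\[
		P\leq\sum_{i=1}^{k-1}(2m-y_i).
	\]
	During the epoch, the account $A_{\ell+1}$ has received~$3$ for every unit of charge of rank $\ell+1$, another~$1$ for every unit counted by~$V$, and $2m-y_i$ from the $i$-th service.
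	Nothing has been taken from it.
	At time~$h$, we thus have
	\[
		A_{\ell+1}\geq3m+V+\sum_{i=1}^{k}(2m-y_i)\geq3m+V+P+(2m-y)=3m+(y-m)+(2m-y)=4m.
	\]
	It follows that $B_{\ell+1}\geq2^{\ell+2}$, so the algorithm performs a service of level at least $\ell+1$ at time~$h$.
	This contradicts $h<s^+$.
\end{proof}

The lemma has two consequences.
First, the charges cover all waiting costs of the algorithm.

\begin{lemma}\label{lem:pending}
	As long as a request~$r$ is pending, $z_r=w_r$.
\end{lemma}

\begin{proof}
	Let~$r$ have class~$\ell$.
	The charge~$z_r$ grows like~$w_r$ unless~$r$ is retired, or~$r$ is old and $x_r\leq\theta_\ell$.
	In the first case, $r$ has been served.
	In the second case, the most recent service $(s,y)$ of level at least~$\ell$ has level exactly~$\ell$ and satisfies $s\geq a_r$.
	Lemma~\ref{lem:forecast}~(i) gives $x_r\leq\theta_\ell\leq y$, so~$r$ has been served as well.
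\end{proof}

Second, the charges are a lower bound on the optimum.

\begin{lemma}\label{lem:separable}
	The charging scheme constructed by \look is separable.
\end{lemma}

\begin{proof}
	Fix $t\geq0$.
	The requests of class~$\ell$ with $a_r\leq t$ are retired from the first service of level at least $\ell+1$ at or after time~$t$.
	All secondary charge that they collect after~$t$ therefore falls into a single $(\ell+1)$-epoch, and (S2) follows from~\eqref{eq:G}.

	For (S1), let $Z(\ell)$ be the charge of rank at most~$\ell$ that the requests with $a_r\leq t$ collect after time~$t$.
	We show $Z(\ell)\leq2^\ell$ by induction on~$\ell$.
	If~$\ell$ is smaller than every class in the instance, then $Z(\ell)=0$.
	Otherwise, let~$T$ be the time of the first service of level at least~$\ell$ at or after time~$t$, with $T=\infty$ if there is none.
	After~$T$, the requests with $a_r\leq t$ are retired if their class is less than~$\ell$, and they are not young if their class is~$\ell$.
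	So they collect no further charge of rank at most~$\ell$, and only the interval $[t,T)$ matters.

	\emph{Case 1 (there is a service of level $\ell-1$ in $[t,T)$):}
	Let~$s$ be the time of the last such service.
	Then $s^+=T$, and the $\ell$-epoch containing~$s$ contains all of $[t,T)$.
	By Lemma~\ref{lem:forecast}~(ii), the requests with $a_r\leq t\leq s$ collect at most $2^{\ell-1}$ in charge of rank~$\ell$ during $[t,T)$.
	Hence
	\[
		Z(\ell)\leq Z(\ell-1)+2^{\ell-1}\leq2^\ell.
	\]

	\emph{Case 2 (all services in $[t,T)$ have level at most $\ell-2$):}
	Nothing is taken from $A_{\ell-1}$ or~$A_\ell$ during $[t,T)$, and $A_{\ell-1}+A_\ell\leq B_\ell\leq2^{\ell+1}$ by Observation~\ref{obs:basic}.
	Every unit of charge of rank $\ell-1$ or~$\ell$ adds at least~$3$ to this sum.
	Hence
	\[
		Z(\ell)\leq Z(\ell-2)+\frac{2^{\ell+1}}{3}\leq\Bigl(\frac14+\frac23\Bigr)2^\ell<2^\ell.\qedhere
	\]
\end{proof}

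The upper bound now follows by adding up the accounts.

\thmUpper*

\begin{proof}
	By Lemma~\ref{lem:separable} and Proposition~\ref{prop:dual}, we have $\sum_rz_r(\infty)\leq\opt<\infty$.
	Since each~$w_r$ is unbounded, Lemma~\ref{lem:pending} implies that every request is eventually served.
	It also implies that the total waiting cost~$W$ of the algorithm equals the total charge collected by pending requests.
	The charges therefore add exactly $4\sum_rz_r(\infty)-W$ to the accounts.
	A service of length~$y$ decreases the sum of all accounts by exactly~$y$, and the accounts are never negative.
	Thus the total length of all services is at most $4\sum_rz_r(\infty)-W$, and
	\[
		\alg\leq4\sum_{r\in R}z_r(\infty)\leq4\cdot\opt.\qedhere
	\]
\end{proof}

\subsection{General Lower Bound}\label{sec:lower}

Both of our lower bounds use instances that consist of \emph{phases}.
At the start of a phase, requests arrive at each of the positions $1,\dots,N$.
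The \emph{front} is the smallest position at which requests of the current phase are pending.
We may assume that the algorithm performs at most one service at any time, and we call a service during the phase a \emph{bid} if it reaches the front.
Let~$y_i$ be the largest position in $\{1,\dots,N\}$ that the $i$-th bid reaches, and let $y_0:=0$.
The $i$-th bid costs at least~$y_i$, and the front just before it is $y_{i-1}+1$.
For a fixed $\rho\in(1,4)$, we call the $i$-th bid \emph{excessive} if
\[
	y_1+\dots+y_i>\rho\,(y_{i-1}+1).
\]

The following lemma is the known lower bound for online bidding~\cite{CKNY08}.
In the manner of~\cite{DKSW23}, we derive it from a recurrence with complex characteristic roots.

\begin{lemma}\label{lem:recurrence}
	For every $\rho\in(1,4)$, there is $N\in\N$ such that every sequence of bids $0=y_0<y_1<\dots<y_k=N$ contains an excessive bid.
\end{lemma}

\begin{proof}
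	Choose an integer $K\geq3$ with $2\cos(\pi/K)>\sqrt\rho$, and let $N:=5^{K+3}$.
	Suppose that no bid is excessive.
	Then $y_i\leq4(y_{i-1}+1)$, which gives $y_i+1\leq5^i$ for all~$i$, and thus $k>K+3$.
	The numbers $u_i:=y_1+\dots+y_i-\rho$ are positive for $i\geq3$ and satisfy
	\[
		u_{i+1}\leq\rho\,(u_i-u_{i-1})\qquad\text{for }1\leq i<k.
	\]
	The characteristic polynomial $\lambda^2-\rho\lambda+\rho$ has non-real roots of modulus~$\sqrt\rho$, so we normalize by this modulus and compare with a sine.
	For $0\leq j\leq K$, let $v_j:=\rho^{-j/2}u_{j+3}>0$ and $\sigma_j:=\sin(j\pi/K)$.
	For $1\leq j<K$, we have
	\[
		v_{j+1}+v_{j-1}\leq\sqrt\rho\,v_j\qquad\text{and}\qquad\sigma_{j+1}+\sigma_{j-1}=2\cos(\pi/K)\,\sigma_j.
	\]
	Since $\sigma_0=\sigma_K=0$ and all other~$\sigma_j$ are positive, we obtain
	\[
		\sqrt\rho\sum_{j=1}^{K-1}\sigma_jv_j\geq\sum_{j=1}^{K-1}\sigma_j(v_{j+1}+v_{j-1})\geq\sum_{j=1}^{K-1}(\sigma_{j+1}+\sigma_{j-1})v_j=2\cos(\pi/K)\sum_{j=1}^{K-1}\sigma_jv_j.
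	\]
	This contradicts the choice of~$K$.
\end{proof}

The lower bound in the next theorem is due to Bienkowski et al.~\cite{BBB21}.
We prove it to keep the paper self-contained.

\thmExact*

\begin{proof}
	By Theorem~\ref{thm:upper}, it suffices to prove the lower bound for linear waiting costs.
	Fix $\rho\in(1,4)$ and $\delta>0$, take~$N$ from Lemma~\ref{lem:recurrence}, and fix an integer $\Gamma\geq\max\{4,16N/\delta\}$.
	Let $n_{p,j}:=\Gamma^{pN-j}$ and $d_{p,j}:=4N/n_{p,j}$.

	There are~$M$ phases.
	At the start~$t_p$ of phase~$p$, we release $n_{p,j}$ requests at each position $j\in\{1,\dots,N\}$.
	The phase ends with the first excessive bid, or as soon as the current front~$j$ has been pending for time $d_{p,j}$.
	By Lemma~\ref{lem:recurrence}, it ends no later than with the service of its last request.
	Phase $p+1$ starts $d_{p+1,N}$ time units after the end of phase~$p$.
	Let~$f_p$ be the front just before phase~$p$ ends.
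	Either the bids of phase~$p$ cost more than $\rho f_p$, or its requests at position~$f_p$ incur a waiting cost of at least $4N\geq\rho f_p$.
	Hence $\alg\geq\rho\sum_pf_p\geq M$.

	Consider the solution that performs the services $(t_p,f_p)$ and one service of length~$N$ at the end of the last phase.
	Phase~$p$ lasts at most $d_{p,f_p}$, and the time from its end until the final service is at most
	\[
		\sum_{q>p}2d_{q,N}\leq4d_{p+1,N}=\frac{4}{\Gamma}\,d_{p,1}\leq d_{p,f_p}.
	\]
	At most $2n_{p,f_p}/\Gamma$ requests of phase~$p$ lie beyond~$f_p$.
	Their total waiting cost is at most $4n_{p,f_p}d_{p,f_p}/\Gamma=16N/\Gamma\leq\delta$.
	Thus $\opt\leq(1+\delta)\sum_pf_p+N$, and
	\[
		\alg\geq\frac{\rho}{1+\delta}\,(\opt-N).
	\]
	Since $\alg\geq M$ and~$M$ is arbitrary, the competitive ratio is at least $\rho/(1+\delta)$, for any additive constant.
	The claim follows for $\rho\to4$ and $\delta\to0$.
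\end{proof}

\section{Non-Clairvoyant Aggregation}\label{sec:nc}

\look relies on knowing how much charge a request will collect after it has been served.
In the non-clairvoyant model, the adversary can stop the growth of a waiting cost function at the moment of service.
We show that this raises the competitive ratio by exactly one.

\subsection{Non-Clairvoyant Algorithm}

The following algorithm is a variant of the one in~\cite{BBC13}.
As soon as the waiting costs that the pending requests of some class~$\ell$ have accumulated sum to $2^{\ell-1}$, it takes the largest such~$\ell$ and performs a service of length $2^{\ell+1}$.

\begin{proposition}\label{prop:five}
	This algorithm has cost at most $5\cdot\opt$ on every instance of \lineagg.
\end{proposition}

\begin{proof}
	Every request is eventually served, since its waiting cost is unbounded.
	Let each request collect its waiting cost as primary charge while it is pending, and let there be no secondary charge.
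	Then (S2) is trivial.
	Fix a time~$t$ and a class~$j$.
	The requests of class~$j$ that are pending at time~$t$ are all served by the next service of length at least $2^{j+1}$, and until then they collect at most $2^{j-1}$ in total.
	As $\sum_{j\leq\ell}2^{j-1}=2^\ell$, (S1) holds.
	By Proposition~\ref{prop:dual}, the total waiting cost is at most $\opt$.
	A service of length $2^{\ell+1}$ costs four times the waiting cost of the requests of class~$\ell$ that it serves, so all services together cost at most $4\cdot\opt$.
\end{proof}

\subsection{Non-Clairvoyant Lower Bound}

We use the phases of Section~\ref{sec:lower}, but let waiting costs grow only at the front.
The optimum can then choose between serving the relevant requests of a phase and paying for the same waiting as the algorithm.

\thmNC*

\begin{proof}
	Proposition~\ref{prop:five} gives the upper bound.
	For the lower bound, fix $\rho\in(1,4)$ and take~$N$ from Lemma~\ref{lem:recurrence}.
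	There are~$M$ phases.
	At the start~$t_p$ of phase~$p$, we release one request at each of the positions $1,\dots,N$.
	During the phase, the waiting cost of its request at the front grows at rate~$1$, and all other waiting costs are constant.
	The phase ends with the first excessive bid, or after $5N$ time units.
	By Lemma~\ref{lem:recurrence}, the front exists until then.
	Each phase is followed by one time unit in which all waiting costs are constant.
	After the last of these pauses, all waiting costs grow at rate~$1$ forever.
	The decisions of the algorithm up to any time depend only on the input up to that time, so this procedure defines a fixed instance with continuous waiting cost functions.

	Let~$W_p$ be the duration of phase~$p$, let~$f_p$ be the front just before the phase ends, and let $b_p:=\min\{W_p,f_p\}$.
	During the phase, the algorithm pays~$W_p$ for waiting.
	If the phase ends with an excessive bid, the algorithm pays at least $W_p+\rho f_p\geq(1+\rho)b_p$ in the phase.
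	Otherwise, it pays at least $W_p=5N\geq(1+\rho)b_p$.
	In both cases, it pays at least~$1$.
	Hence
	\[
		\alg\geq(1+\rho)\sum_{p=1}^Mb_p\qquad\text{and}\qquad\alg\geq M.
	\]

	Consider the solution that performs the service $(t_p,f_p)$ for every phase with $f_p\leq W_p$, and one service of length~$N$ during the last pause.
	Before this final service, the waiting costs of the requests of phase~$p$ grow only during phase~$p$, only at positions up to~$f_p$, and by~$W_p$ in total.
	So the solution pays at most~$b_p$ for phase~$p$, and $\opt\leq\sum_pb_p+N$.
	We conclude that
	\[
		\alg\geq(1+\rho)(\opt-N).
	\]
	Since $\alg\geq M$ and~$M$ is arbitrary, the competitive ratio is at least $1+\rho$, for any additive constant.
	The claim follows for $\rho\to4$.
\end{proof}

\end{document}
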